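\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{The two $PD_3$-complexes with group $S_3*_{\Z/2}S_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hillman's theorem that every $PD_3$-complex with
fundamental group $S_3*_{\Z/2}S_3$ is homotopy equivalent to exactly one of
two explicit finite $PD_3$-complexes with a common 2-skeleton.
Duality follows by cancelling cells in a double cover,
and the classification by counting $k$-invariants.
\end{abstract}

\maketitle

The group $\pi=S_3*_{\Z/2}S_3$ has infinitely many ends and is not a free
product. Hillman discovered that it is nevertheless the fundamental group of a
$PD_3$-complex \cite{Hi05}. In \cite{Hi04} he proved that all such complexes
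are orientable and fall into exactly two homotopy types.
These are represented by explicit finite complexes with the same 2-skeleton and
one 3-cell, whose double covers are homotopy equivalent to
$L(3,1)\sharp\pm L(3,1)$.
His proof of duality diagonalizes the Fox matrix to make the chain complex
self-dual, computes annihilators in the group ring, and then uses the homotopy
symmetry of a diagonal approximation.
Self-duality also underlies the more general constructions of
\cite[\S\S3, 6]{Hi12}.
His count of homotopy types rests on the classification theorem of Hendriks
\cite{He77} and on the realization and splitting theorems of Turaev \cite{Tu90}.

We shall prove the whole statement, for the same two complexes,
without any of these tools.
In \S1 we identify the double covers first, by cancelling cells,
so that duality is inherited from a 3-manifold.
In \S2 we show that the $k$-invariant can take at most four values,
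and that the two examples account for all four.
The attaching maps and the use of linking forms are taken from \cite{Hi04},
where the second attaching map is credited to the referee.
That duality descends from a finite cover is well known (cf.\ \cite{Go79}).
The count in \S2 is modelled on the case of finite groups \cite{Sw60,Wa67},
and its shift of degree by three also appears in the work of Crisp \cite{Cr00}.
Beyond textbook topology and group cohomology \cite{Br82,Ha02},
everything needed is proved below.

\section{Two finite complexes and their double covers}

A \emph{$PD_3$-complex} is a connected, finitely dominated CW complex $W$ with a
character $w:\pi_1(W)\to\{\pm1\}$ and a class $[W]\in H_3(W;\Z^w)$ such that cap
product with $[W]$ gives isomorphisms
$H^q(W;\Z[\pi_1(W)])\cong H_{3-q}(\widetilde W)$ for all $q$ \cite{Wa67}.
We use left modules, and identify $\pi_2$ of a connected complex with $H_2$ of
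its universal cover.

Let $K$ be the 2-complex of the presentation
\[
\pi=\langle a,b,c\mid a^2,\ abab^{-2},\ acac^{-2}\rangle .
\]
The two copies of $S_3$ are $G_b=\langle a,b\rangle$ and
$G_c=\langle a,c\rangle$, amalgamated over $A=\langle a\rangle$.
The abelianization of $\pi$ is $\Z/2$, so the commutator subgroup $\pi'$ is the
only subgroup of index 2. A prime on a space will denote the corresponding double
cover.

Let $e_a,e_b,e_c$ and $r,s,t$ be the based lifts to $\widetilde K$ of the 1-cells
and 2-cells, in the order listed. Then
\[
\partial r=(1+a)e_a,\qquad \partial s=(1+ab)e_a+(a-b-1)e_b,
\]
and similarly for $t$, with $c$ in place of $b$. In $\Z[G_b]$ we have
\[
(a-b)(1+ab)=0,\qquad (a-b)(a-b-1)=(1+b+b^2)(1-a).
\]
Since $b^3=1$, it follows that each of the three terms of
\[
\theta_\pm=(a-1)r+(1-b)(a-b)s\pm(1-c)(a-c)t
\]
is a cycle. Put $Y_\pm=K\cup_{\theta_\pm}e^3$, and let $e$ be the lift of the
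3-cell with $\partial e=\theta_\pm$.
(These are the complexes called $Y$ and $Z$ in \cite{Hi04}.)
We need one more identity. As $(1+a)a=1+a$,
\[
(1+a)(1-b)(a-b)=(1+a)(a-b-ab^2+b^2)=(1+a)(1-b),
\]
and so
\begin{equation}\label{trace}
(1+a)\theta_\pm=(1-b)s+(1-b^{-1})as\pm\bigl((1-c)t+(1-c^{-1})at\bigr).
\end{equation}

\begin{lemma}\label{cover}
The double cover $Y_\pm'$ is homotopy equivalent to $L(3,1)\sharp\pm L(3,1)$.
\end{lemma}

\begin{proof}
Over each cell of $Y_\pm$ lie two cells of $Y'_\pm$, the images of the chosen
lift and of its translate by $a$. We keep the same names for these images.
Thus $r$ and $ar$ are the hemispheres of a 2-sphere in $K'$, whose equator
$e_a\cup ae_a$ contains both vertices.
Let $Q$ be $K'$ with the open cell $ar$ removed, and let $N=K'\cup e$.
Both have fundamental group $\pi'$.
The chain complex of $(\widetilde N,\widetilde Q)$ is
$\Z[\pi']e\to\Z[\pi']ar$, with $e\mapsto ar$.
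It is acyclic, so the inclusion $Q\subset N$ is a homotopy equivalence.
The remaining cell $ae$ is attached along $a\theta_\pm$, which equals
$\lambda=(1+a)\theta_\pm$ in $\pi_2(N)$.
By \eqref{trace} the cycle $\lambda$ lies in $\widetilde Q$.
Hence $Y_\pm'\simeq Q\cup_\lambda e^3$.

Collapsing the closed disc $r$ to a point turns $Q$ into the 2-complex of
\[
\langle b,b_1,c,c_1\mid b_1b^{-2},\ bb_1^{-2},\ c_1c^{-2},\ cc_1^{-2}\rangle,
\]
where $b_1$ and $c_1$ are the loops $ae_b$ and $ae_c$, and the 2-cells are
$s,as,t,at$.
Now cancel $s$ against $b_1$ and $t$ against $c_1$, by substituting $b_1=b^2$ and
$c_1=c^2$.
With $x=b^{-1}$ and $y=c^{-1}$, we obtain a homotopy equivalence from $Q$ to the
2-complex $P_x\vee P_y$ of $\langle x,y\mid x^3,y^3\rangle$.
On the chains of the universal covers it kills $s$ and $t$, and sends $as$ and
$at$ to the based 2-cells $p_x$ and $p_y$. So \eqref{trace} gives
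\[
Y_\pm'\simeq(P_x\vee P_y)\cup_{(1-x)p_x\pm(1-y)p_y}e^3 .
\]
But $P_x\cup_{(1-x)p_x}e^3$ is the usual cell structure of $L(3,1)$
\cite[Example 2.43]{Ha02}.
Up to homotopy, a connected sum is formed by wedging the 2-skeleta and adding the
attaching maps of the top cells, and reversing the orientation of a summand
changes the sign of its attaching map. This proves the lemma.
\end{proof}

\begin{theorem}\label{exist}
The complexes $Y_+$ and $Y_-$ are orientable $PD_3$-complexes with fundamental
group $\pi$, and they are not homotopy equivalent.
\end{theorem}

\begin{proof}
Let $Y=Y_\pm$. The coefficients of $\theta_\pm$ have augmentation 0, so the
3-cell of $Y$ defines a class $[Y]\in H_3(Y;\Z)$.
Its transfer $e+ae$ is an indivisible cycle of top dimension, so is a generator
$[Y']$ of $H_3(Y';\Z)\cong\Z$. Since $Y$ is finite,
\[
H^q(Y;\Z[\pi])=H^q_c(\widetilde Y)=H^q(Y';\Z[\pi']).
\]
Under these identifications the cap products with $[Y]$ and $[Y']$ are the same
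map to $H_{3-q}(\widetilde Y)$, namely cap product with the locally finite cycle
$\sum_{g\in\pi}ge$.
This map is an isomorphism, because $Y'$ is homotopy equivalent to a closed
orientable 3-manifold.

A homotopy equivalence $Y_+\simeq Y_-$ would lift to the double covers.
By Lemma \ref{cover}, the self-linking number of
$(m,n)\in H_1(Y'_\pm)=(\Z/3)^2$ is $(m^2\pm n^2)/3\in\Q/\Z$, up to an overall
sign. This vanishes on a nonzero element for $Y_-'$, but not for $Y'_+$.
\end{proof}

If $c$ and $t$ are omitted, the same argument shows that Swan's complex with
group $S_3$ is a $PD_3$-complex with double cover homotopy equivalent to
$L(3,1)$. This recovers \cite[Lemma 1]{Hi04}.

\section{No other homotopy types occur}

Let $W$ be any $PD_3$-complex with fundamental group $\pi$, and let $\beta_i$ be
its rational Betti numbers. Duality modulo 2 gives $\chi(W)=0$.
Since $\beta_1=0$ we get $\beta_3=1+\beta_2>0$.
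As $H_3(W;\Q)\cong H^0(W;\Q^w)$, the character $w$ is trivial.
Thus $W$ is orientable. Since $\pi$ is infinite, duality now gives
\begin{equation}\label{homology}
H_q(\widetilde W)=0\quad(q\geq3),\qquad
\pi_2(W)\cong\Pi:=\overline{H^1(\pi;\Z[\pi])},
\end{equation}
where the bar converts a right module to a left module by $g\mapsto g^{-1}$.
All that matters about $\Pi$ is that it does not depend on $W$.

For a connected complex $V$ with fundamental group $\pi$, let
$C_*=C_*(\widetilde V)$. The $k$-invariant $k(V)\in H^3(\pi;\pi_2(V))$ is the class
of the exact sequence
\begin{equation}\label{ext}
0\to\pi_2(V)\to C_2/\partial C_3\to C_1\to C_0\to\Z\to0 .
\end{equation}
It is natural for maps inducing the identity on $\pi$.
A \emph{marking} of $W$ is a choice of identifications $\pi_1(W)=\pi$ and
$\pi_2(W)=\Pi$, the latter as $\Z[\pi]$-modules.
A marking places $k(W)$ in $H^3(\pi;\Pi)$, and changing the sign of the second
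identification changes the sign of $k(W)$.

\begin{lemma}\label{four}
At most four elements of $H^3(\pi;\Pi)$ are $k$-invariants of marked
$PD_3$-complexes, and none of these is equal to its negative.
\end{lemma}

\begin{proof}
Let $W$ be a marked $PD_3$-complex. As it is finitely dominated, we may replace
it by a finite-dimensional complex (a mapping telescope; see the proof of
\cite[Proposition A.11]{Ha02}).
Then $\cdots\to C_4\to C_3\to C_2$ is a free resolution of $C_2/\partial C_3$ of
finite length, by \eqref{homology}.
So the three middle terms of \eqref{ext} have zero Tate cohomology over each
finite subgroup $F\leq\pi$. The connecting homomorphisms therefore give
isomorphisms
\[
\widehat H^n(F;\Z)\cong\widehat H^{n+3}(F;\Pi),
\]
which take the generator $1$ of $\widehat H^0(F;\Z)=\Z/|F|$ to the restriction of
$k(W)$, up to sign.
Hence $H^3(G_b;\Pi)$ and $H^3(G_c;\Pi)$ are cyclic of order 6, and $k(W)$ restricts
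to a generator of each. In particular $k(W)\neq-k(W)$.

Moreover $H^2(A;\Pi)\cong\widehat H^{-1}(A;\Z)=0$.
The Mayer--Vietoris sequence
\[
H^2(A;\Pi)\to H^3(\pi;\Pi)\to H^3(G_b;\Pi)\oplus H^3(G_c;\Pi)
\]
then shows that $k(W)$ is determined by its two restrictions.
As $\Z/6$ has two generators, there are at most four possibilities.
\end{proof}

\begin{theorem}
Every $PD_3$-complex $W$ with fundamental group $\pi$ is homotopy equivalent to
exactly one of $Y_+$ and $Y_-$.
\end{theorem}

\begin{proof}
Mark $W$, $Y_+$ and $Y_-$, using the given identifications $\pi_1(Y_\pm)=\pi$.
We first show that if $Y$ is one of $Y_\pm$ and $k(W)=k(Y)$, then $W\simeq Y$.
This is the standard argument of Mac Lane and Whitehead \cite{MW50}.
Since $C_*(\widetilde K)$ begins a free resolution of $\Z$, there is an exact
sequence
\[
\Hom_{\Z[\pi]}(C_2(\widetilde K),\Pi)\to\Hom_{\Z[\pi]}(\pi_2(K),\Pi)
\to H^3(\pi;\Pi),
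\]
in which the second map sends $h$ to $h_*k(K)$.
Let $j:K\to Y$ be the inclusion, and choose $f:K\to W$ inducing the identity on
$\pi$. By naturality, $j_*$ and $f_*:\pi_2(K)\to\Pi$ have the same image
$k(Y)=k(W)$ in $H^3(\pi;\Pi)$.
So $j_*-f_*$ extends to a homomorphism $d:C_2(\widetilde K)\to\Pi$.
Alter $f$ on the three 2-cells by adding the spheres $d(r)$, $d(s)$ and $d(t)$.
Then $f_*=j_*$. In particular $f_*$ kills the attaching map of the 3-cell of $Y$,
so $f$ extends to a map $Y\to W$.
The extension induces the identity on $\pi$, and also on $\Pi$, since $j_*$ is
onto. By \eqref{homology} its lift to the universal covers is a homology
isomorphism, and so it is a homotopy equivalence.

Changing the marking of $W$, we see that $k(W)=-k(Y)$ also implies $W\simeq Y$.
Since $Y_+\not\simeq Y_-$ by Theorem \ref{exist}, we have $k(Y_-)\neq\pm k(Y_+)$.
By Lemma \ref{four} the four classes $\pm k(Y_+)$, $\pm k(Y_-)$ are therefore
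distinct, and $k(W)$ must be one of them.
\end{proof}

\end{document}
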